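\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{natbib}
\SetAlgorithmName{Mechanism}{Mechanism}{List of Mechanisms}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\tas}{\mathrm{TAS}}
\newcommand{\ord}{\mathrm{ORD}}
\newcommand{\dis}{\mathrm{DIST}}
\newcommand{\rel}{\mathrm{REL}}

\title{\bf Optimal Metric Distortion via Relative Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-winner voting in a metric space when the agents can say by what factor one alternative is farther from them than another, but share no unit of distance. These relative costs contain everything that rankings, preference intensities and any number of relative threshold approval sets can reveal. For the social cost, the best possible distortion of deterministic mechanisms was known to lie between $\sqrt2$ and $2$. We show that it is exactly $\sqrt2$ for any number of alternatives, so that elections with many alternatives are no harder than elections with two. Our mechanism is a simple elimination rule that does not need the distances between alternatives. For any fixed $\varepsilon>0$, it achieves distortion $\sqrt2+\varepsilon$ from ballots that are only a constant factor longer than rankings. For the maximum cost, we show that the best possible distortion is exactly $1+\sqrt3$. In particular, rankings and threshold approvals cannot achieve distortion $1+\sqrt2$ for this objective, which answers a question of Anshelevich, Filos-Ratsikas, Jerrett and Voudouris.
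\end{abstract}

\section{Introduction}
A voting rule has to make a collective decision from ballots that describe the preferences of the agents only in part. \emph{Distortion} \citep{PR06} measures the resulting loss of efficiency in the worst case. In the \emph{metric} setting of \citet{ABEPS18}, agents and alternatives are points in an unknown metric space, and costs are distances. If the ballots are rankings, the best possible distortion of deterministic mechanisms is $3$ \citep{ABEPS18,GHS20,KK22}.

A natural way to do better is to ask the agents how strongly they feel. \citet{AFJV25} ask each agent for the alternatives whose cost is within a factor $\alpha$ of her smallest cost. Together with the distances between alternatives, these \emph{threshold approval sets} give distortion $1+\sqrt2$. They ask what can be achieved without the distances, and what can be gained from more thresholds.

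A threshold approval set compares the costs of one agent with each other. So do the preference strengths of \citet{AAZ19} and the intensities of \citet{AALS26}. This is what makes such ballots plausible: an agent may know that one policy is twice as far from her views as another, without having a unit in which to compare her dissatisfaction with that of others. However many such questions we ask, we learn at most the \emph{relative costs} of each agent, that is, her costs up to an unknown personal scaling factor. This leads to the following question:

\begin{quote}
\emph{What is the best possible metric distortion when agents can compare their own costs, but costs cannot be compared across agents?}
\end{quote}

For the social cost, \citet{AAZ19} showed that the answer is $\sqrt2$ for two alternatives, and between $\sqrt2$ and $2$ in general.

\subsection{Our Contribution}
We answer this question for deterministic mechanisms, for both the social cost and the maximum cost. Table~\ref{tab:overview} gives a summary.

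Our main result is a mechanism, {\sc Worst-Pair-Elimination}, with distortion $\sqrt2$ for the social cost, in every metric space and for any number of alternatives. It gives a score to every \emph{ordered pair} of alternatives, and repeatedly eliminates the first member of the pair with the highest score. The lower bound of $\sqrt2$ holds even if the distances between alternatives are known, so these distances do not improve the worst case.

The guarantee does not depend on exact numbers. Suppose that each agent submits a ranking and $O(\log(1/\varepsilon))$ further bits per alternative, which summarize her approval sets for geometrically increasing thresholds. Then the same mechanism has distortion $\sqrt2+O(\varepsilon)$.

For the maximum cost, we prove a tight bound of $1+\sqrt3\approx2.73$. Here the distances between alternatives do help, since $1+\sqrt2$ is achievable when they are known \citep{AFJV25}. That work asks whether rankings and threshold approval sets alone can achieve $1+\sqrt2$ for the maximum cost in general metric spaces. Our lower bound shows that they cannot, with any number of thresholds.

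\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
 & $\ord$ & $\rel$ & $\rel\cap\dis$\\ \hline
Social cost & $3$ & $\sqrt2$ $(\star)$, previously $[\sqrt2,2]$ & $\sqrt2$ $(\star)$\\ \hline
Max cost & $3$ & $1+\sqrt3$ $(\star)$ & $1+\sqrt2$\\ \hline
\end{tabular}
\caption{The best possible distortion of deterministic mechanisms in general metric spaces, given rankings ($\ord$), relative costs ($\rel$), or relative costs and the distances between alternatives ($\rel\cap\dis$). Entries marked $(\star)$ are settled in this paper.}
\label{tab:overview}
\end{table}

\subsection{Related Work and Discussion}
The closest work is that of \citet{AAZ19}, whose model of \emph{exact preference strengths} is the one we study. The lower bound of $\sqrt2$ is theirs. We also borrow their idea of proving one inequality per agent, with a distance between alternatives as the common unit. Their bound of $2$ for many alternatives is the square of their bound for two. The difficulty in avoiding this loss is that pairwise comparisons can form cycles, and each comparison may be tight in a different metric. We handle it with a score whose differences do not depend on the scaling factors. Its logarithmic part uses the familiar scale invariance of the Nash product \citep{Nash50}.

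\citet{AALS26} study the metric distortion of the ballots of \citet{KLS23}, which add one bit of intensity between consecutive alternatives in a ranking. Our finite ballots can be seen as a graded version of these. \citet{GKRSV26} extend the threshold approvals of \citet{AFJV25} to facility assignment. A different way to beat $3$ is to randomize \citep{CRWW24}. With rankings, randomized mechanisms can achieve distortion below $2.14$ \citep{CFHRWY26}, but not below $2.112$ \citep{CR22}.

\section{Preliminaries}
There is a set $N$ of $n$ \emph{agents} and a set $A$ of $m$ \emph{alternatives}. They lie in a metric space with distance $d$, where we allow distinct agents or alternatives to share a location. The \emph{cost} of agent $i$ for alternative $x$ is $d(i,x)$.

\paragraph{Input information.}
A mechanism in the class $\rel$ receives from each agent $i$ a vector of \emph{relative costs} $r_i\in\mathbb R_{\ge0}^A$, such that
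\[
d(i,x)=s_i\cdot r_i(x)\quad\text{for all }x\in A,
\]
for some unknown $s_i>0$. Every metric of this form is \emph{consistent} with the reports. Following \citet{AFJV25}, we write $\ord$, $\dis$ and $\tas$ for access to the rankings, to the distances between alternatives, and to the $\alpha$-threshold approval sets ($\alpha$-TAS) $\{x: d(i,x)\le\alpha\min_y d(i,y)\}$, respectively. An intersection of classes means access to several types of information. Up to ties in the rankings, relative costs determine the rankings and the $\alpha$-TAS for all $\alpha$.

We will use the standard fact that nonnegative costs $d(i,x)$ extend to a metric if and only if
\begin{equation}\label{eq:metric}
|d(i,x)-d(i,y)|\le d(j,x)+d(j,y)\qquad\text{for all }i,j\in N,\ x,y\in A.
\end{equation}
Necessity is the triangle inequality. For sufficiency, take shortest paths in the complete bipartite graph on $N\cup A$. By \eqref{eq:metric}, any three consecutive edges can be replaced by a single edge that is no longer.

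\paragraph{Objectives and Distortion.}
The \emph{social cost} and the \emph{maximum cost} of $x$ are $\SC(x)=\sum_i d(i,x)$ and $\MC(x)=\max_i d(i,x)$. The \emph{distortion} of a mechanism for an objective is the supremum, over all reports and consistent metrics, of the ratio between the value of the winner and the minimum value of any alternative. All mechanisms are deterministic.

\section{Social Cost}
In this section, we show that the best possible distortion for the social cost is $\sqrt2$. We use the constants
\[
\lambda=1+\sqrt2,\qquad \kappa=\frac{2+\sqrt2}{4}=0.853553\ldots,\qquad \mu=\frac{3}{2\sqrt2}=1.060660\ldots,\qquad \nu=0.28.
\]
Note that $1/\lambda=\sqrt2-1$ and $1+\lambda=\sqrt2\lambda$.

\subsection{Results for General Metric Spaces}
For $b,c\ge0$, not both zero, let
\[
F(b,c)=\kappa\ln\max\{b,c\}+\mu\,\frac{b}{\max\{b,c\}},\qquad
G(b,c)=\frac{c-b}{\max\{b,c\}}=\frac{F(c,b)-F(b,c)}{\mu}.
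\]
The \emph{score} of an ordered pair of distinct alternatives is
\[
S(x,y)=\sum_{i\in N}F\big(r_i(x),r_i(y)\big).
\]
The first term of $F$ is large if the agent is far from at least one member of the pair. The second term is largest if the first member is the worse of the two. Multiplying $r_i$ by $s$ adds $\kappa\ln s$ to every score. Hence, differences of scores are the same as if they were computed from the true costs.

{\sc Worst-Pair-Elimination} repeatedly removes the first member of the highest-scoring pair; see Mechanism~\ref{mech:wpe}. Its first step only discards copies of co-located alternatives, and ensures that all scores are defined. The mechanism needs $O(nm^2)$ evaluations of $F$ and one sort of the scores.

\begin{algorithm}[t]
\caption{\sc Worst-Pair-Elimination}\label{mech:wpe}
{\bf Input:} Relative costs\;
{\bf Output:} Winner\;
While some agent reports $0$ for two alternatives in $A$, remove one of the two from $A$\;
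\While{$|A|>1$}{
 choose $(o,z)\in\arg\max\{S(x,y): x,y\in A,\ x\ne y\}$\;
 $A\gets A\setminus\{o\}$\;
}
\Return the remaining alternative\;
\end{algorithm}

The analysis rests on an inequality for one agent and three alternatives $w,o,z$. In its statement, $a,b,c$ stand for the costs of the agent for $w,o,z$, and $\delta,k,\ell$ stand for $d(w,o),d(o,z),d(w,z)$. We prove it in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
Let $\delta,k,\ell\ge0$ satisfy $\max\{\delta,\ell\}=1$ and $k\le2$. There is a $t\in[0,0.56]$ such that, for all $a,b,c>0$ with
\begin{equation}\label{eq:tri}
|a-b|\le\delta\le a+b,\qquad |b-c|\le k\le b+c,\qquad |a-c|\le\ell\le a+c,
\end{equation}
we have
\begin{equation}\label{eq:key}
a-\sqrt2\,b\ \le\ F(a,e)-F(b,c)+t\,G(b,c),
\end{equation}
where $e=b$ if $\delta\ge\ell$, and $e=c$ otherwise.
\end{lemma}

Adding the same positive number to $a,b,c$ preserves \eqref{eq:tri}. So, by continuity, \eqref{eq:key} also holds when some costs are zero, provided that its terms are defined.

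\begin{theorem}\label{thm:sc}
Suppose that {\sc Worst-Pair-Elimination} removes $o$ while $w$ is still present. Then $\SC(w)\le\sqrt2\cdot\SC(o)$ in every consistent metric.
\end{theorem}

\begin{proof}
Every copy discarded in the first step can be regarded as leaving together with the retained alternative at its location, so we consider only the main loop. Let $(o,z)$ be the chosen pair, and fix a consistent metric $d$. Let $\delta=d(w,o)$, $k=d(o,z)$ and $\ell=d(w,z)$. The claim is trivial if $\delta=0$. Otherwise, rescale $d$ so that $\max\{\delta,\ell\}=1$; then $k\le2$.

Let $y=o$ if $\delta\ge\ell$, and $y=z$ otherwise. Since $d(w,y)=1$, we have $w\neq y$, so the mechanism could have chosen the pair $(w,y)$. The costs of every agent satisfy \eqref{eq:tri}, and the number $t$ of Lemma~\ref{lem:key} is the same for all agents. Summing \eqref{eq:key} gives
\[
\SC(w)-\sqrt2\cdot\SC(o)\le\big(S(w,y)-S(o,z)\big)+\frac t\mu\big(S(z,o)-S(o,z)\big)\le0,
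\]
because $(o,z)$ has the highest score.
\end{proof}

Here and below, discarded copies are counted as removed together with their retained copy. Thus, the reverse order of elimination is a ranking in which every alternative costs at most $\sqrt2$ times as much as any alternative below it. Taking $w$ to be the winner, we obtain our main result.

\begin{corollary}
In general metric spaces, the distortion of {\sc Worst-Pair-Elimination} for the social cost is at most $\sqrt2$.
\end{corollary}

The matching lower bound is Theorem~1 of \citet{AAZ19}. We recall its short proof.

\begin{theorem}[\citealp{AAZ19}]\label{thm:sc-lower}
For the social cost, the distortion of any mechanism in $\rel\cap\dis$ is at least $\sqrt2$, even for two alternatives on a line.
\end{theorem}

\begin{proof}
Place alternatives $x$ and $y$ at $0$ and $1$, and let two agents report $(1,\lambda)$ and $(\lambda,1)$. By symmetry, suppose that $x$ wins. The agents may be at $1-1/\sqrt2$ and $1+1/\sqrt2$, in which case $\SC(x)=2$ and $\SC(y)=\sqrt2$.
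\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}
Define $\varphi:\mathbb R\to\mathbb R$ by $\varphi(s)=\mu(s-1)$ for $s\le1$, and $\varphi(s)=\kappa\ln s$ for $s\ge1$. Since $\kappa<\mu$, this function is concave. For $b>0$ we have
\[
F(a,b)=\kappa\ln b+\mu+\varphi(a/b).
\]
Concavity will reduce \eqref{eq:key} to a few extreme positions of the agent. We first prove the estimates needed at these positions. Let
\[
U(b)=\kappa\ln(1+1/b)-1+b/\lambda .
\]

\begin{lemma}\label{lem:est}
The following hold for every $b>0$.
\begin{enumerate}
\item[(a)] $U(b)\ge0$.
\item[(b)] If $1-b\le a\le1+b$, then $\varphi(a/b)-a+\sqrt2\,b\ge U(b)$.
\item[(c)] If $0\le c\le b$ and $0\le t\le\nu\max\{1,b+c\}$, then
\[
\kappa\ln\frac{1+c}{b}-1-c+\sqrt2\,b\ \ge\ t\Big(1-\frac cb\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality $\ln x\ge\ln2+1-2/x$ gives $\ln(1+1/b)\ge\ln2-1+2/(b+1)$. By the AM--GM inequality,
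\[
U(b)\ge\frac{2\kappa}{b+1}+\frac{b+1}{\lambda}-\sqrt2-\kappa(1-\ln2)\ge2^{3/4}-\sqrt2-\kappa(1-\ln2)>1.681-1.415-0.262>0.
\]

(b) The left-hand side is concave in $a$, and equals $U(b)$ at $a=1+b$. It remains to check $a=1-b$, where the claim reads
\[
2b+\varphi(1/b-1)\ge\kappa\ln(1+1/b).
\]
For $b\le1/2$, this says that $2b\ge\kappa\ln\frac{1+b}{1-b}$. The right-hand side is convex, vanishes at $0$, and equals $\kappa\ln3<1$ at $1/2$, so the claim holds. For $b\ge1/2$, we have $\varphi(1/b-1)=\mu/b-2\mu$. The inequality $\ln x\le\ln\frac83+\frac38x-1$ gives $\kappa\ln(1+1/b)\le0.304+0.3201/b$. Hence, the difference of the two sides is at least
\[
2b+0.74/b-2.426\ge2\sqrt{1.48}-2.426>0.
\]

(c) Suppose first that $t\le\nu$. The difference of the two sides is concave in $c\in[0,b]$. At $c=b$ it equals $U(b)\ge0$. At $c=0$, minimizing over $b$ shows that it is at least $\kappa+\kappa\ln(\sqrt2/\kappa)-1-\nu>0.284-0.28>0$.

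Otherwise $t\le\nu(b+c)$, and it suffices to show that
\[
W(b,c)=\kappa\ln\frac{1+c}{b}-1-c+\sqrt2\,b-\nu\,\frac{b^2-c^2}{b}\ \ge\ 0 .
\]
For $b\ge\max\{1,c\}$, we have $\partial W/\partial b\ge\sqrt2-\kappa-2\nu>0$. Since $W(c,c)=U(c)\ge0$, we may therefore assume that $c\le b\le1$. Let $x=1-c$ and $y=1-b$, so that $0\le y\le x\le1$. The power series of the logarithm, together with $\ln2-\frac12<\frac15$, gives
\[
\ln(1+c)\ge\ln2-\frac x2-\frac{x^2}5,\qquad -\ln b\ge y+\frac{y^2}2 .
\]
Also, $(b^2-c^2)/b=2(b-c)-(b-c)^2/b\le2(x-y)-(x-y)^2$. Therefore,
\begin{align*}
W(b,c)\ge{}&\big(\kappa\ln2+\sqrt2-2\big)+\Big[\big(1-\tfrac\kappa2-2\nu\big)x-\big(\sqrt2-\kappa-2\nu\big)y\Big]\\
&-\tfrac\kappa5x^2+\Big[\tfrac\kappa2y^2+\nu(x-y)^2\Big].
\end{align*}
The constant exceeds $0.005$. The first bracket is at least $0.013x-0.001y\ge0$. Minimizing over $y$, the second bracket is at least $\frac{\kappa\nu}{\kappa+2\nu}x^2\ge0.169x^2$. As $\kappa/5<0.171$, we get $W(b,c)\ge0.005-0.002x^2>0$.
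\end{proof}

When $\delta\ge\ell$, the multiplier $t$ will be given by the function
\[
\tau(k)=\frac{(k+\lambda)^2}{4\lambda k}+\kappa\ln k-\mu,\qquad k\in[0.7,2].
\]
Its values at the endpoints are $\tau(0.7)=0.0696\ldots$ and $\tau(2)=0.5398\ldots$

\begin{lemma}\label{lem:tau}
We have $0\le\tau(k)\le0.15$ on $[0.7,1]$, and $0\le\tau(k)\le\nu k$ on $[1,2]$. Moreover, on $[0.7,2]$,
\begin{equation}\label{eq:tau}
1+2\mu+2\tau(k)\le2\sqrt{\lambda\big(\mu+k\tau(k)\big)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=k-1$. Using $1/k=1-s+s^2/k$, write $\tau(k)=\tau_0+\eta$ and $\eta=\tau_1s+\zeta$, where
\[
\tau_0=\frac\lambda2-\mu=0.1464\ldots,\qquad \tau_1=\lambda\tau_0=\frac1{2\sqrt2}=0.3535\ldots,\qquad \zeta=\frac{\lambda s^2}{4k}-\kappa(s-\ln k).
\]
Since $\ln k$ lies between $\frac{2(k-1)}{k+1}$ and $\frac{k^2-1}{2k}$, the number $\zeta$ lies between $\big(\frac\lambda{4k}-\frac\kappa{k+1}\big)s^2$ and $\frac{\lambda-2\kappa}{4k}s^2$. This gives the following bounds:
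\begin{itemize}
\item[-] If $-0.3\le s\le0$, then $0\le\zeta\le0.37s^2$, and thus $\tau_1s\le\eta\le0$.
\item[-] If $0\le s\le1$, then $0\le\zeta\le0.18s^2$, and thus $0\le\eta\le0.54s$.
\end{itemize}
Hence, $\tau\ge0$ everywhere, and $\tau\le0.15$ on $[0.7,1]$. The derivative $\tau'(k)=\frac1{4\lambda}+\frac\kappa k-\frac\lambda{4k^2}$ is concave in $1/k$, and exceeds $\nu$ at $k=1$ and at $k=2$. So $\tau(k)-\nu k$ is increasing on $[1,2]$, and it is negative at $k=2$.

Next, $1+2\mu+2\tau(k)=\sqrt2\lambda+2\eta$ and $\mu+k\tau(k)=\lambda/2+\tau_0s+k\eta$. After squaring, \eqref{eq:tau} becomes $\tau_0s+\eta(s-1/\lambda)\ge\eta^2/\lambda$, or equivalently
\[
\tau_1s^2\ge\zeta\,(1/\lambda-s)+\eta^2/\lambda .
\]
By the bounds above, the right-hand side is at most $0.32s^2$ if $s\le0$, and at most $0.2s^2$ if $s\ge0$.
\end{proof}

We are now ready to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
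Let $\Phi$ be the right-hand side of \eqref{eq:key} minus its left-hand side; we show that $\Phi\ge0$. Let $K=\max\{k,0.7\}$, and set
\[
t=\tau(K)\ \text{ if }\delta\ge\ell,\qquad\qquad t=\nu\max\{1,k\}\ \text{ if }\delta<\ell .
\]
In both cases $0\le t\le\nu\max\{1,k\}\le0.56$. Since $k\le b+c$, this $t$ meets the condition of Lemma~\ref{lem:est}(c). We distinguish four cases.

\medskip\noindent
\textbf{Case 1: $\delta=1\ge\ell$ and $c\ge b$.}
Let $u=b/c$, so that $\frac b{b+K}\le u\le1$. By Lemma~\ref{lem:est}(b),
\begin{align*}
\Phi&=\varphi(a/b)-a+\sqrt2\,b+\kappa\ln u+(\mu+t)(1-u)\\
&\ge U(b)+\kappa\ln u+(\mu+t)(1-u).
\end{align*}
The last expression is concave in $u$, and equals $U(b)\ge0$ at $u=1$. Its value at $u=\frac b{b+K}$, multiplied by $b+K$, is
\[
(\mu+t)K-\kappa(b+K)\ln\frac{b+K}{b+1}-\frac{(b+K)(\lambda-b)}\lambda .
\]
The derivative of $(b+K)\ln\frac{b+K}{b+1}$ in $b$ is $\ln x+1-x\le0$, where $x=\frac{b+K}{b+1}$. So this function is at most its value $K\ln K$ at $b=0$. Also, $(b+K)(\lambda-b)\le(K+\lambda)^2/4$. The displayed quantity is thus at least
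\[
(\mu+t)K-\kappa K\ln K-\frac{(K+\lambda)^2}{4\lambda}=0,
\]
by the definition of $\tau$.

\medskip\noindent
\textbf{Case 2: $\delta=1\ge\ell$ and $c\le b$.}
Now
\[
\Phi=\varphi(a/b)-a+\sqrt2\,b-t(1-c/b).
\]
This is concave in $a\in\mathbb R$, and $1-b\le a\le\max\{1+c,b\}$ by \eqref{eq:tri}. We check the two endpoints.

If the upper endpoint is $1+c$, then $\Phi\ge0$ there by Lemma~\ref{lem:est}(c). Otherwise it is $b>1+c$. Then $t\le\nu(b+c)$, and $\Phi\ge b/\lambda-\nu(b^2-c^2)/b\ge(1/\lambda-\nu)b>0$.

At the lower endpoint $a=1-b$, suppose first that $b\le1/2$. Then $k\le b+c\le1$, so $t\le0.15$. Using $\ln\frac{1-b}b\ge2(1-2b)$ and $4\kappa>\lambda$, we get
\[
\Phi\ge2\kappa(1-2b)+\lambda b-1.15\ge\lambda/2-1.15>0 .
\]
If instead $b\ge1/2$, then
\[
\Phi=\lambda b+\frac{\mu-t(b-c)}b-1-2\mu ,
\]
and there are two possibilities:
\begin{itemize}
\item[-] If $k\ge0.7$, we use $b-c\le2b-k$. This gives $\Phi\ge\lambda b+(\mu+kt)/b-1-2\mu-2t$, which is nonnegative by the AM--GM inequality and \eqref{eq:tau}.
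\item[-] If $k<0.7$, we use $b-c\le k$ and $t=\tau(0.7)<0.07$. The AM--GM inequality gives $\Phi\ge2\sqrt{\lambda(\mu-0.049)}-1-2\mu>3.125-3.122>0$.
\end{itemize}

\noindent
\textbf{Case 3: $\ell=1>\delta$ and $c\le b$.}
Since $1-c\le a\le1+c$, we can apply Lemma~\ref{lem:est}(b) with $c$ in place of $b$. Together with Lemma~\ref{lem:est}(c), it gives
\begin{align*}
\Phi&=\varphi(a/c)-\kappa\ln(b/c)-a+\sqrt2\,b-t(1-c/b)\\
&\ge\kappa\ln\frac{1+c}b-1-c+\sqrt2\,b-t(1-c/b)\ \ge\ 0 .
\end{align*}

\noindent
\textbf{Case 4: $\ell=1>\delta$ and $c\ge b$.}
Here
\[
\Phi=\varphi(a/c)-a+\sqrt2\,b+(\mu+t)(1-b/c).
\]
Suppose first that $a\le b$, and view $\Phi$ as an affine function of $b\in[a,c]$. At $b=a$ it equals $a/\lambda+t(1-a/c)\ge0$. At $b=c$ it is at least $U(c)\ge0$, by Lemma~\ref{lem:est}(b). So $\Phi\ge0$.

Otherwise $b\le a\le b+1$. The function $\Phi$ is concave in $a$, and equals $b/\lambda+t(1-b/c)\geq0$ at $a=b$. It remains to check $a=b+1$. If $c=b+j$ with $1\le j\le\max\{1,k\}$, then $t\ge\nu j$, and
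\[
c\,\Phi=\mu+tj-\frac{(b+j)(\lambda-b)}\lambda\ge\mu+\nu j^2-\frac{(j+\lambda)^2}{4\lambda}\ge0.17j^2-0.5j+0.45>0 .
\]
Finally, for $b\le c\le b+1$, the function $\Phi$ is concave in $1/c$. It equals $U(b)\ge0$ at $c=b$, and we have just seen that it is positive at $c=b+1$. This completes the proof.
\end{proof}

\subsection{Refined Results for Finite Ballots}
We now replace the exact reports by a short summary of the threshold approval sets. Fix $\varepsilon\in(0,1/25]$, and let $u_i$ be the smallest positive cost of agent $i$. The \emph{level} of an alternative $x$ for $i$ is $\lceil\log_{1+\varepsilon}(d(i,x)/u_i)\rceil$, or $-\infty$ if $d(i,x)=0$. If all costs of $i$ are positive, the alternatives of level at most $j$ form exactly her $(1+\varepsilon)^j$-TAS.

In an \emph{$\varepsilon$-ballot}, the agent lists the alternatives by level. She also reports the gap between each two consecutive ones, capped at $\lceil\log_{1+\varepsilon}(1/\varepsilon)\rceil$; equal levels have gap $0$. This takes $O(m\log m+m\log(1/\varepsilon))$ bits. We run the mechanism on the values $\tilde r_i(x)=(1+\varepsilon)^{h}$, where $h$ is the sum of the gaps that $i$ reports before $x$.

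\begin{theorem}\label{thm:finite}
With $\varepsilon$-ballots, the distortion of {\sc Worst-Pair-Elimination} for the social cost is at most $\sqrt2+32\varepsilon$.
\end{theorem}

\begin{proof}
Consider an agent and two alternatives whose true costs have ratio $\rho\in[0,1]$. Rounding changes this ratio by a factor of at most $1+\varepsilon$. Capping can only increase it, and if a gap between the two alternatives is capped, then the reported ratio is at most $\varepsilon$. So the reported ratio $\tilde\rho$ is at most $1$ and satisfies
\begin{equation}\label{eq:round}
\frac\rho{1+\varepsilon}\le\tilde\rho\le\max\{(1+\varepsilon)\rho,\ \varepsilon\},\qquad\text{and hence}\qquad|\tilde\rho-\rho|\le\varepsilon .
\end{equation}

Define $w,o,z,\delta,k,\ell$ and $t$ as in the proof of Theorem~\ref{thm:sc}, with $\delta>0$ and $\max\{\delta,\ell\}=1$. For a given agent, the right-hand side of \eqref{eq:key} is
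\[
\kappa\ln R+\mu\frac a{\max\{a,e\}}-\mu\frac b{\max\{b,c\}}+t\,G(b,c),\qquad\text{where }R=\frac{\max\{a,e\}}{\max\{b,c\}} .
\]
Let $\tilde T$ and $\tilde R$ be the values of this expression and of $R$ on her report. By \eqref{eq:round}, we have $\tilde R\ge\min\{R/(1+\varepsilon),1/\varepsilon\}$, where $R=\infty$ if $b=c=0$. We make the following observations:
\begin{itemize}
\item[-] If $\tilde R\ge1/\varepsilon$, then $\tilde T\ge\kappa\ln25-\mu-0.56>1\ge a-\sqrt2\,b$.
\item[-] Otherwise, \eqref{eq:key} and \eqref{eq:round} give $\tilde T\ge a-\sqrt2\,b-(\kappa+2\mu+t)\varepsilon\ge a-\sqrt2\,b-4\varepsilon$.
\end{itemize}
As before, the values $\tilde T$ sum to at most $0$, by the choice of $(o,z)$. Since $1\le\delta+k$, we obtain
\[
\SC(w)-\sqrt2\cdot\SC(o)\le4\varepsilon n\le4\varepsilon(n\delta+nk).
\]

The triangle inequality gives $n\delta\le\SC(w)+\SC(o)$. To bound $nk$, suppose that $k>0$. Every agent has $\max\{b,c\}\ge k/2$, and thus $G(b,c)\ge1-4b/k$. The reported values of $G$ sum to at most $0$, because $S(z,o)\le S(o,z)$. By \eqref{eq:round}, it follows that $n(1-\varepsilon)\le4\,\SC(o)/k$, so $nk\le4.2\,\SC(o)$. Putting everything together,
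\[
\SC(w)\le\frac{\sqrt2+20.8\varepsilon}{1-4\varepsilon}\cdot\SC(o)\le(\sqrt2+32\varepsilon)\cdot\SC(o).\qedhere
\]
\end{proof}

\section{Maximum Cost}
In this section, we show a tight bound of $\beta=1+\sqrt3$ for the maximum cost. We will use the identities $\beta-2=2/\beta$ and $\beta/2-1/\beta=1$.

Say that $x$ is \emph{defeated} by $y$ if $\MC(x)>\beta\cdot\MC(y)$ in some consistent metric. The mechanism {\sc Any-Undefeated} chooses an alternative that is not defeated by any other. As in the ordinal setting \citep{GKM17}, this can be tested by linear programming. Indeed, the constraints \eqref{eq:metric} are linear in the scaling factors, and $x$ is defeated by $y$ exactly when, for some agent $u$, they have a positive solution with $s_ur_u(x)>\beta s_ir_i(y)$ for all $i$. What needs proof is that an undefeated alternative exists.

\begin{theorem}\label{thm:mc}
There is always an undefeated alternative. Hence, in general metric spaces, the distortion of {\sc Any-Undefeated} for the maximum cost is at most $1+\sqrt3$.
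\end{theorem}

\begin{proof}
Suppose that every alternative is defeated. Then there is a cycle $x_0,x_1,\ldots,x_q=x_0$, with indices taken modulo $q$, in which $x_j$ is defeated by $x_{j+1}$ in some consistent metric $d_j$. An alternative of maximum cost $0$ is reported as $0$ by all agents and cannot be defeated. So we may scale $d_j$ such that $x_{j+1}$ has maximum cost $1$. Let $u_j$ be an agent with $d_j(u_j,x_j)>\beta$. By \eqref{eq:metric}, every agent $i$ has $d_j(i,x_j)>\beta-2=2/\beta$. Hence, for all $j$,
\begin{equation}\label{eq:ratios}
r_{u_j}(x_{j+1})\le\frac1\beta\,r_{u_j}(x_j),\qquad\text{and}\qquad r_i(x_{j+1})\le\frac\beta2\,r_i(x_j)\ \text{ for all }i\in N.
\end{equation}
These are statements about relative costs, so they can be used in every consistent metric.

We show by induction that $r_{u_j}(x_0)\ge r_{u_j}(x_j)$ for $j=0,\ldots,q$, with strict inequality for $j\ge1$. The case $j=0$ is trivial. If the claim holds for $j$, then $d_j(u_j,x_0)\ge d_j(u_j,x_j)>\beta$. In $d_j$, all agents are within distance $1$ of $x_{j+1}$. So \eqref{eq:ratios} for the index $j+1$ gives $d_j(u_j,x_{j+2})\le\beta/2$ and $d_j(u_{j+1},x_{j+2})\le1/\beta$. By the triangle inequality,
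\begin{align*}
d_j(u_{j+1},x_0)&\ge d_j(u_j,x_0)-d_j(u_j,x_{j+2})-d_j(u_{j+1},x_{j+2})\\
&>\beta-\frac\beta2-\frac1\beta=1\ge d_j(u_{j+1},x_{j+1}),
\end{align*}
which is the claim for $j+1$. For $j=q$, agent $u_q$ strictly prefers $x_q$ to $x_0=x_q$, a contradiction.
\end{proof}

Next, we show that this bound is the best possible.

\begin{theorem}\label{thm:mc-lower}
For the maximum cost, the distortion of any mechanism in $\rel$ is at least $1+\sqrt3$.
\end{theorem}

\begin{proof}
Let $\gamma=\sqrt3-1$, so that $1/\gamma=1+\gamma/2=\beta/2$. Index both the agents and the alternatives by $\{0,\frac1m,\ldots,\frac{m-1}m\}$, and let $\oplus$ denote addition modulo $1$. Let $f(0)=\gamma$, and $f(p)=1+p$ for $p>0$. Agent $h$ reports $r_h(p)=f(p\oplus h)$. By cyclic symmetry, we may assume that the winner is $1-\frac1m$.

Consider the costs $d(h,p)=f(p\oplus h)/f(h)$. Every agent has cost $1$ for alternative $0$. Agent $0$ has cost $(2-\frac1m)/\gamma$ for the winner, which tends to $\beta$ as $m$ grows. It remains to verify \eqref{eq:metric}: for each pair of alternatives, the difference between the two costs of any agent must be at most the sum of the two costs of any agent.

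For $p>0$, we have $d(0,p)=(1+p)/\gamma$ and, for $h>0$,
\[
d(h,p)=\begin{cases}
(1+p+h)/(1+h)&\text{if }h<1-p,\\
\gamma/(2-p)&\text{if }h=1-p,\\
(p+h)/(1+h)&\text{if }h>1-p.
\end{cases}
\]
In particular, $d(h,p)\ge\gamma/(2-p)$ for all $h$, and $d(h,p)\le2$ for $h>0$.

For a pair $\{0,p\}$, every sum is at least $1+\gamma/(2-p)$. The difference is at most $1$ for agents $h>0$. For agent $0$, it is
\[
\frac{1+p}\gamma-1=1+\gamma-\frac{1-p}\gamma\le1+\gamma-\frac{\gamma(1-p)}{2-p}=1+\frac\gamma{2-p}.
\]

Now consider a pair $0<p<p'$. Let $g=p'-p$ and $B=\min\big\{\frac1\gamma,\frac{\sqrt3+g}{2-p}\big\}$. We show that every sum is at least $B$, and every difference is at most $B$.
\begin{itemize}
\item[-] If $h<1-p'$, the sum is at least $2$. The difference is at most $g/\gamma=(\sqrt3g+g)/2\le B$.
\item[-] If $1-p'\le h<1-p$, the sum is at least $1+\gamma/2=1/\gamma$. The difference is at most $\frac{2-\gamma-g}{2-p'}$. This is at most $B$, because $2-\gamma<1/\gamma$ and
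\[
(2-\gamma-g)\,\frac{2-p}{2-p'}\le(2-\gamma-g)(1+g)\le\frac{(3-\gamma)^2}4<\sqrt3 .
\]
\item[-] If $h=1-p$, the sum equals $\frac{\sqrt3+g}{2-p}$. If $h>1-p$, it equals $\frac{2h+p+p'}{1+h}\ge\frac{2+g}{2-p}$. In both cases, the difference is at most $\frac{1-\gamma+g}{2-p}\le B$.
\end{itemize}
Hence, the costs extend to a metric that is consistent with the reports.
\end{proof}

The reports in this construction have no ties, so they determine the rankings and all threshold approval sets. We obtain the following corollary.

\begin{corollary}
For the maximum cost, the distortion of any mechanism in $\ord\cap\tas$ is at least $1+\sqrt3$, even if it receives the $\alpha$-TAS for every $\alpha\ge1$.
\end{corollary}

In contrast, the best possible distortion in $\rel\cap\dis$ is $1+\sqrt2$. The upper bound is achieved by the {\sc $(1+\sqrt2)$-Most-Compact-Set} mechanism of \citet{AFJV25}, which is in $\ord\cap\dis\cap\tas$. The lower bound is given by the instance of Theorem~\ref{thm:sc-lower}, in which $\MC(x)=(1+\sqrt2)\MC(y)$.

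\section{Future Directions}
Our results settle the power of relative costs for deterministic mechanisms, and the main remaining question concerns randomized ones. For the social cost, the instance of Theorem~\ref{thm:sc-lower} gives a lower bound of $(1+\sqrt2)/2$ on the expected distortion, while our mechanism gives an upper bound of $\sqrt2$. It would be interesting to know whether two alternatives are again the worst case.

Theorem~\ref{thm:finite} shows that the optimal distortion can be approached with short ballots, but we did not optimize its constants, and it says little about ballots with only two or three grades of intensity. The exact tradeoff between the number of grades and the distortion is open. Finally, one could study relative costs in matching and committee selection, where the outcomes are too numerous for all pairs of them to be scored.

\end{document}
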